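\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{theoremMain}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\title{An elementary proof of the reverse isoperimetric inequality in two-dimensional Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simple proof of Borisenko's reverse isoperimetric inequality, including the equality case, for discs with $\lambda$-convex boundary in two-dimensional Alexandrov spaces of curvature $\ge c$. The disc is unfolded onto the plane of curvature $c$ by comparison triangles, and is then turned into a lune by flexing parallelograms. One argument serves for all $c$ and $\lambda$, and the case of constant curvature is proved along the way.

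\textbf{Keywords:} Alexandrov surface; reverse isoperimetric inequality; $\lambda$-convex curve; four-hinge method
\end{abstract}

On the simply connected plane $M_c$ of constant curvature $c$, the classical inequality
$$
L^2-4\pi F+cF^2\ge 0
$$
limits from above the area $F$ of a convex domain of perimeter $L$. A lower bound becomes possible when the geodesic curvature of the boundary is at least $\lambda>0$. The extremal figure is then the \emph{$\lambda$-convex lune}, the convex domain in $M_c$ enclosed by two arcs of geodesic curvature $\lambda$ and length $L/2$. Borisenko showed that the lune remains extremal when the curvature of the surface is only bounded below.

\begin{theoremMain}[A.\,A.~Borisenko, \cite{Bor16}]
In a two-dimensional Alexandrov space of curvature $\ge c$, let $G$ be a closed topological disc of area $F$ whose boundary $\gamma$ is a $\lambda$-convex curve of length $L$. Then
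\begin{enumerate}
\item if $c=0$,
\begin{equation}\label{main1}
F\ge \frac{L}{2\lambda}-\frac1{\lambda^2}\sin\frac{L\lambda}{2};
\end{equation}
\item if $c=k^2>0$,
\begin{equation}\label{main2}
F\ge \frac4{k^2}\arctan\left(\frac{\lambda}{\sqrt{\lambda^2+k^2}}\tan\frac{L\sqrt{\lambda^2+k^2}}{4}\right)-\frac{L\lambda}{k^2};
\end{equation}
\item if $c=-k^2<0$,
\begin{align}
F&\ge \frac{L\lambda}{k^2}-\frac4{k^2}\arctan\left(\frac{\lambda}{\sqrt{\lambda^2-k^2}}\tan\frac{L\sqrt{\lambda^2-k^2}}{4}\right) &&(\lambda>k),\label{main3}\\
F&\ge \frac Lk-\frac4{k^2}\arctan\frac{kL}{4} &&(\lambda=k),\label{main4}\\
F&\ge \frac{L\lambda}{k^2}-\frac4{k^2}\arctan\left(\frac{\lambda}{\sqrt{k^2-\lambda^2}}\tanh\frac{L\sqrt{k^2-\lambda^2}}{4}\right) &&(\lambda<k).\label{main5}
\end{align}
\end{enumerate}
In each case equality holds exactly when $G$, with its inner metric, is isometric to the $\lambda$-convex lune of perimeter $L$ in $M_c$.
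\end{theoremMain}

We denote the right-hand side by $\Phi(L)$. If $\lambda^2+c>0$, the proof also yields the known bound $L\le 2\pi/\sqrt{\lambda^2+c}$ (see~\cite{Bor20}). At this value of $L$ the lune is a round disc and the arctangent is read as $\pi/2$.

For domains in $M_c$ the theorem is due to Borisenko and Drach \cite{BD14,BD15,Dr14}, who used Pontryagin's maximum principle. Other proofs were found for the Euclidean plane in \cite{FKV,DT23} and for the hyperbolic plane in~\cite{DST}. Drach and Tatarko \cite{DT26} have recently treated the space forms of all dimensions. The proofs in \cite{DST,DT26} rest on a reverse inequality for the inradius. To pass from $M_c$ to Alexandrov spaces, Borisenko \cite{Bor16} realizes the double of $G$ as a convex surface by Alexandrov's embedding theorem. He then applies the rigidity theorems of Pogorelov and Milka for general convex surfaces and, for $c>0$, a theorem of Meeks and Yau on the Plateau problem.

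The proof below uses none of these results. Beyond the foundational facts listed in Section~1, it needs only the formula for the area of a triangle in terms of two sides and the angle between them.

Its two devices are old. Unfolding a fan of comparison triangles goes back to Alexandrov \cite{Al48}; see \cite{KLP} for its use in area estimates, \cite{NI} for a related flattening of polygonal discs, and \cite{Re68} for the counterpart under upper curvature bounds. Halving a figure and flexing a quadrilateral come from Steiner's four-hinge method \cite{Bla56}. To our knowledge, symmetrization and hinged quadrilaterals also appear as steps in the work on constant curvature \cite{BD14,BD15,Dr14,FKV}; see \cite{CLN,Iv} for related problems. What we add are two observations. The unfolding preserves $\lambda$-convexity, and loses area unless it is an isometry (Lemma~\ref{unfold}). Flexing can be confined to any prescribed pair of opposite boundary arcs, which gives both the inequality and the uniqueness of the lune (Lemma~\ref{collect}).

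\section{Alexandrov spaces and convex curves}

We use the standard notions of the theory of surfaces of curvature $\ge c$ \cite{Al48,AZ,BBI}. The distance between $x$ and $y$ is written $|xy|$. The area $F(E)$ of a set $E$ is its two-dimensional Hausdorff measure. The disc $G$ always carries its inner metric.

The integral geodesic curvature of $\gamma$ from the side of $G$ will be called its \emph{turn}. It is a measure $\tau$ on $\gamma$, and $\tau(\{x\})=\pi-\theta(x)$, where $\theta(x)$ is the angle of $G$ at $x$. The curve, and also the domain, is \emph{$\lambda$-convex} if the turn of every arc is at least $\lambda$ times its length. In other words, the \emph{surplus}
$$
\nu=\tau-\lambda\,ds
$$
is a non-negative measure. Its atoms are the \emph{corners}. An arc of constant geodesic curvature $\lambda$ in $M_c$ is a \emph{$\lambda$-arc}.

\begin{theoremA}[Doubling, \cite{Al48}]
If $\tau\ge0$, then two copies of $G$ glued along $\gamma$ form a space of curvature $\ge c$.
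\end{theoremA}

Folding the double onto $G$ does not increase lengths. Hence shortest paths of $G$ are shortest in the double, and $G$ is itself a compact space of curvature $\ge c$.

\begin{theoremB}[Comparison, \cite{BBI,BGP}]
In a compact two-dimensional space of curvature $\ge c$, shortest paths do not branch, and for $c>0$ no triangle has perimeter above $2\pi/\sqrt c$. Consider a triangle, of perimeter less than $2\pi/\sqrt c$ if $c>0$, and its \emph{comparison triangle}, the triangle in $M_c$ with the same sides. The angles of the first, and the distances between points on its sides, are at least the corresponding quantities for the second.
\end{theoremB}

\begin{theoremC}[Gauss--Bonnet formula, \cite{Al48,AZ,Ma98}]
Let $D$ be a closed disc in a surface of curvature $\ge c$ whose boundary has turn of bounded variation. Then $\tau(\partial D)+cF(D)\le2\pi$, with equality for $D\subset M_c$. A shortest path has zero turn between its ends.
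\end{theoremC}

We also use two standard properties of angles \cite{Al48,BGP}. The angles of adjacent sectors add up, and the ball of radius $\varepsilon$ in $G$ about a point $x\in\gamma$ has area $\frac12\theta(x)\varepsilon^2+o(\varepsilon^2)$.

Let $G$ be $\lambda$-convex. A \emph{chord} is a shortest path of $G$ between two points of $\gamma$. It contains no arc of $\gamma$, since such arcs have positive turn. It even meets $\gamma$ only at its ends: otherwise, reflecting a part of it in the double would produce branching. Two consequences follow. Three distinct points of $\gamma$ satisfy the strict triangle inequalities, and two chords with exactly one common end have no other common point.

An arc of $\gamma$ and its chord bound a \emph{segment} $S$. Its angles $\alpha$, $\beta$ at the ends of the chord are its \emph{base angles}. If $I$ is the arc without its ends, Theorem~C gives
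\begin{equation}\label{GB}
\alpha+\beta\ge\tau(I)+cF(S),\qquad\text{with equality in }M_c.
\end{equation}

We need three familiar facts about convex domains in $M_c$. For $c>0$ such a domain lies in a closed hemisphere and has perimeter at most $2\pi/\sqrt c$.

\begin{enumerate}
\item[(a)] Two convex domains attached along a common straight side form a convex domain if their angles at each end of this side have sum at most $\pi$.

\item[(b)] (Blaschke's selection theorem.) A bounded sequence of convex domains with perimeters tending to $L>0$ has a subsequence converging to a convex domain of perimeter $L$, possibly degenerate. The areas converge. With convergent starting points, the arc-length parametrizations of the boundaries converge uniformly and the turns converge weakly. A limit with turn $\ge\lambda\,ds$ has no straight boundary arcs, so it is non-degenerate and strictly convex.

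\item[(c)] If an open $\lambda$-convex arc has sufficiently small length and turn, then its base angles are at least those of the short $\lambda$-arc with the same chord.
\end{enumerate}

We recall the computation behind (c), since it also gives the area of the lune. Let $\sn_c''+c\sn_c=0$, $\sn_c0=0$, $\sn_c'0=1$, and put $\tn_c=\sn_c/\sn_c'$. For the initial piece of length $s$ of the arc, let $r$ be the length of the chord and $\beta$ the base angle at the moving end. In polar coordinates about the fixed end,
\begin{equation}\label{polar}
dr=\cos\beta\,ds,\qquad d\beta=d\tau-\frac{\sn_c'r}{\sn_cr}\,\sin\beta\,ds.
\end{equation}
By \eqref{GB} the angle $\beta$ stays acute, so $d(\sn_cr\,\sin\beta)\ge\lambda\sn_cr\,dr$; at a corner $\sin\beta$ only jumps up. Integration gives
\begin{equation}\label{base}
\sin\beta\ge\lambda\tn_c(r/2),
\end{equation}
with equality for $\lambda$-arcs, whether short or not. This proves (c).

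Along a $\lambda$-arc, \eqref{polar} and equality in \eqref{base} give $2\lambda\beta'=\lambda^2+c\sin^2\beta$, whence $\tan\beta=\lambda\tn_{\lambda^2+c}(s/2)$. By \eqref{GB}, a lune $\Lambda$ of perimeter $L$ satisfies
$$
cF(\Lambda)=4\arctan\bigl(\lambda\tn_{\lambda^2+c}(L/4)\bigr)-\lambda L .
$$
Thus $F(\Lambda)=\Phi(L)$ for $c\ne0$. For $c=0$ the same equality is the formula for the area of a circular segment.

\section{Proof of the theorem}

We first replace $G$ by a domain in $M_c$.

\begin{lemma}\label{unfold}
There is a $\lambda$-convex domain $K\subset M_c$ of perimeter $L$ with $F(K)\le F(G)$, such that $F(K)=F(G)$ only if $K$ and $G$ are isometric.
\end{lemma}

\begin{proof}
\emph{Unfolding.} Parametrize $\gamma$ by arc length. Put $p=\gamma(0)$ and $x_i=\gamma(iL/n)$, with indices modulo $n$. The chords $px_i$ and $x_ix_{i+1}$ cut $G$ into triangles $px_ix_{i+1}$, $1\le i\le n-2$, and $n$ segments $S_i$. Let $\alpha_i$ and $\beta_i$ be the base angles of $S_i$ at $x_i$ and $x_{i+1}$. For $c>0$, assume for the moment that all triangles with vertices on $\gamma$ have perimeter less than $2\pi/\sqrt c$.

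Lay out the comparison triangles $\tilde p\tilde x_i\tilde x_{i+1}$ side by side around a fixed point $\tilde p=\tilde x_0$ of $M_c$. By Theorem~B, the resulting polygon $P_n$ has angle at most
\begin{equation}\label{angle}
\theta(x_i)-\beta_{i-1}-\alpha_i\le\pi-\beta_{i-1}-\alpha_i
\end{equation}
at each vertex $\tilde x_i$, including $\tilde p$. So $P_n$ is convex by (a). Its perimeter tends to $L$.

We can now justify the assumption made for $c>0$. By Theorem~B it holds with any $c'\in(0,c)$ in place of $c$. The construction then gives convex polygons in $M_{c'}$, so $L\le2\pi/\sqrt{c'}$. Hence $L\le2\pi/\sqrt c$, and a triangle with vertices on $\gamma$ has perimeter less than $L$.

For $0<i<j<n$, a chord $x_ix_j$ crosses the chords $px_m$, $i<m<j$, one after another. Mark the corresponding points on the diagonals $\tilde p\tilde x_m$. By Theorem~B, the broken line from $\tilde x_i$ to $\tilde x_j$ through these points is no longer than the chord. Thus $|\tilde x_i\tilde x_j|\le|x_ix_j|$.

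By (b), a subsequence of $P_n$ converges to a convex domain $K$ of perimeter $L$. The arc-length parameter of $\tilde x_i$ is $iL/n+o(1)$, uniformly in $i$. Therefore the boundary $\tilde\gamma$ of $K$, parametrized by arc length from $\tilde p$, satisfies
\begin{equation}\label{dist}
|\tilde p\,\tilde\gamma(s)|=|p\,\gamma(s)|,\qquad |\tilde\gamma(s)\tilde\gamma(t)|\le|\gamma(s)\gamma(t)|.
\end{equation}

\emph{Turn.} By \eqref{angle} and \eqref{GB}, the exterior angles of $P_n$ at $\tilde x_i,\dots,\tilde x_j$ have sum at least
$$
\sum_{m=i}^{j-1}(\alpha_m+\beta_m)\ge\lambda\,\frac{(j-i)L}{n}-|c|\sum_{m=0}^{n-1}F(S_m).
$$
Each $S_m$ is bounded by a Jordan curve of length at most $2L/n$ in the disc $G$, so the diameters of the segments tend to zero uniformly. They do not overlap, and $F(\gamma)=0$, so the last sum tends to zero. By (b), the domain $K$ is $\lambda$-convex.

\emph{Area.} For each $s\in(0,L)$ choose a chord $p\gamma(s)$. Every point of $K\setminus\{\tilde p\}$ lies on exactly one chord $\tilde p\tilde\gamma(s)$. Define $\Psi\colon K\to G$ by mapping this chord isometrically onto $p\gamma(s)$, with $\Psi(\tilde p)=p$.

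Let $\phi(s,t)$ be the angle between $p\gamma(s)$ and $p\gamma(t)$, and $\tilde\phi(s,t)$ the angle between $\tilde p\tilde\gamma(s)$ and $\tilde p\tilde\gamma(t)$. Let $\bar\phi(s,t)$ be the corresponding angle of the comparison triangle of $p\gamma(s)\gamma(t)$. By \eqref{dist} and Theorem~B,
\begin{equation}\label{three}
\tilde\phi(s,t)\le\bar\phi(s,t)\le\phi(s,t).
\end{equation}
Take $x$ on $\tilde p\tilde\gamma(s)$ and $y$ on $\tilde p\tilde\gamma(t)$. By the first inequality, $|xy|$ is at most the distance between the corresponding points of that comparison triangle. By Theorem~B, this distance is at most $|\Psi(x)\Psi(y)|$. So $\Psi$ does not decrease distances, and hence does not decrease Hausdorff measure. In particular, $F(K)\le F(G)$.

\emph{Equality.} Suppose that $F(K)=F(G)$. The map $\Psi$ sends the $\varepsilon$-ball of $K$ about $\tilde p$ into the $\varepsilon$-ball of $G$ about $p$, and the complement into the complement. So the two balls have equal areas. Letting $\varepsilon\to0$, we see that the angle of $K$ at $\tilde p$ equals $\theta(p)$. Since angles add up, \eqref{three} gives, for $0<u<s<t<v<L$,
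$$
0\le\phi(s,t)-\tilde\phi(s,t)\le\theta(p)-\tilde\phi(u,v).
$$
The right-hand side tends to zero as $u\to0$ and $v\to L$. Hence $\phi=\tilde\phi$. Angle comparison for the triangle $p\Psi(x)\Psi(y)$ now gives $|\Psi(x)\Psi(y)|\le|xy|$, so $\Psi$ preserves distances. Its image is compact and has full area, and is therefore all of $G$.
\end{proof}

From here on we work in $M_c$. A domain is \emph{symmetric} if it is invariant under the half-turn $x\mapsto x^*$ about one of its points.

\begin{lemma}\label{hinge}
Let a symmetric $\lambda$-convex domain have two different pairs of corners $x,x^*$ and $y,y^*$. By changing only the angles at these four points, one can obtain a symmetric $\lambda$-convex domain of strictly smaller area in which at least one of the two pairs of corners has disappeared.
\end{lemma}

\begin{proof}
The domain consists of the parallelogram $xyx^*y^*$ and four segments. Keep the segments rigid and the parallelogram symmetric, and vary its angle $\varphi$ at $y$. Put $a=|xy|$ and $b=|yx^*|$. The area of the domain is a constant plus $2A(\varphi)$, where $A(\varphi)$ is the area of the triangle $xyx^*$. By the classical formulas,
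$$
A=\frac{ab}{2}\sin\varphi\quad(c=0),\qquad
\tan\frac{cA}{2}=\frac{q\sin\varphi}{1+q\cos\varphi}\quad(c\ne0),
$$
where $q=c\tn_c(a/2)\tn_c(b/2)$. We have $|q|<1$; for $c>0$ this holds because $a+b<\pi/\sqrt c$. In all cases $A'(\varphi)$ has the sign of $q+\cos\varphi$. So on any interval in $(0,\pi)$, the function $A$ has no minimum at an interior point.

The angle of the parallelogram at $x$ is the sum of the other two angles of the triangle. Hence the angles of the domain at $y$ and $x$ are
$$
\varphi+u\qquad\text{and}\qquad\pi-\varphi+cA(\varphi)+v,
$$
where the constants $u,v>0$ are sums of base angles of the segments. Initially both angles are less than $\pi$. The first exceeds $\pi$ for $\varphi$ near $\pi$, and the second exceeds $\pi$ for $\varphi$ near $0$. So we can move $\varphi$ in either direction until one of them first equals $\pi$. By (a), both end positions are convex, and hence $\lambda$-convex, domains. At least one of them has smaller area than the initial domain.
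\end{proof}

In the next lemma, boundaries of equal length are identified by arc length.

\begin{lemma}\label{collect}
Let $K$ be a symmetric $\lambda$-convex domain of perimeter $L$, and let $I\subset\partial K$ be a closed arc of length at most $L/2$. There is a symmetric $\lambda$-convex domain $K'$ of perimeter $L$ with $F(K')\le F(K)$, whose surplus agrees with that of $K$ outside $I\cup I^*$ and, on $I\cup I^*$, is carried by one pair of opposite points.
\end{lemma}

\begin{proof}
Divide $I$ by finitely many points into open arcs of length and turn less than $1/n$. Replace each by the short $\lambda$-arc with the same chord, on the same side of it, and do the same symmetrically on $I^*$. For large $n$, (c) shows that the angles at the division points, including the ends of $I$ and $I^*$, do not increase. By (a), we get symmetric $\lambda$-convex domains. They converge to $K$, so their perimeters and areas tend to $L$ and $F(K)$.

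The two chains of $\lambda$-arcs, ends included, carry finitely many corners. Apply Lemma~\ref{hinge} to these corners until at most one pair is left. This does not increase the area. It changes neither the lengths of the chains nor the shape of the remaining boundary arcs. Keeping the centre fixed and passing to a limit by (b), we obtain $K'$.
\end{proof}

We now prove the theorem. We have seen that the lune has area $\Phi(L)$. By Lemma~\ref{unfold}, it remains to show that a $\lambda$-convex domain $K\subset M_c$ of perimeter $L$ satisfies $F(K)\ge\Phi(L)$, with equality only for the lune.

\medskip
\emph{Symmetric domains.} Apply Lemma~\ref{collect} to an arc $I$ of length $L/2$. The whole surplus of $K'$ is then carried by two opposite points, so $K'$ is a lune. Hence $F(K)\ge F(K')=\Phi(L)$.

Suppose that $F(K)=\Phi(L)$ but $K$ is not a lune. Then its surplus $\nu$ is not carried by one pair of opposite points. So there are closed arcs $I$, $J$ with $\nu(I)>0$, $\nu(J)>0$ such that $I$, $I^*$, $J$, $J^*$ are disjoint. Apply Lemma~\ref{collect} to $I$ and then to $J$. The area is already minimal, so it does not change. Neither does the total surplus, which equals $2\pi-\lambda L-cF(K)$ by Theorem~C. The resulting domain therefore has two pairs of corners, with exterior angles $\nu(I)$ and $\nu(J)$. Lemma~\ref{hinge} now gives a symmetric $\lambda$-convex domain of perimeter $L$ and area less than $\Phi(L)$, a contradiction.

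\medskip
\emph{Arbitrary domains.} Parametrize $\partial K$ by arc length. Let $\sigma(s)$ be the sum of the base angles of the segment with arc $(s,s+L/2)$. By convexity,
$$
\sigma(s)+\sigma(s+L/2)\le2\pi .
$$
The turn of an open arc is lower semicontinuous in its ends, so $\sigma$ is lower semicontinuous by \eqref{GB}. Thus the set $\{\sigma>\pi\}$ and its shift by $L/2$ are open and disjoint. Since the circle is connected, they cannot cover it. So some chord bisects the perimeter and has $\sigma\le\pi$ on both sides.

Complete each of the two halves by its image under the half-turn about the midpoint of this chord. By (a), we get symmetric $\lambda$-convex domains $K_1$, $K_2$ of perimeter $L$. Therefore
$$
F(K)=\frac{F(K_1)+F(K_2)}2\ge\Phi(L).
$$

If equality holds, then $K_1$ and $K_2$ are lunes. So each half of $\partial K$ is either a $\lambda$-arc or two $\lambda$-arcs meeting at a corner. Straightening such a corner strictly lengthens the chord. As the halves have the same length and the same chord, they are of the same kind.

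If both are $\lambda$-arcs, then $K$ is a lune. Otherwise the ends of the chord are not vertices of the lunes $K_1$, $K_2$. Then $\sigma=\pi$ on both sides, and $K$ has no corners at these ends. So $\partial K$ consists of two $\lambda$-arcs meeting at two corners. Their base angles have sum less than $\pi$, and have equal sines by the equality case of \eqref{base}. Hence these angles are equal, the arcs are mirror images of each other, and $K$ is again a lune. The theorem is proved. \qed

\end{document}
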